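\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\esp}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}
\title{Mixed Noisy Network Coding\\ without Compression Codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a source that sends one message across a discrete memoryless relay network in which every relay forwards a description of what it hears and some relays also decode. First, we give a short self-contained proof of the ``Mixed Noisy Network Coding'' (MNNC) rate of Behboodi and Piantanida. Each relay draws its description by an exponential race and maps its whole history to its next input. One counting argument then serves every decoder, with no covering lemma, no Markov lemma and no compression rates. It removes the side constraints of the original theorem and gives rate terms at least as large. Secondly, we show that the original statement needs one correction. It omits from one term a conditioning variable that is present in its own derivation, and as printed it claims rate $1$ on a two-relay network of capacity at most $4/5$. We prove the corrected theorem in full, and the printed formula whenever the test channels do not depend on that variable.
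\end{abstract}

\section{Introduction}

A relay can help in two basic ways, both due to Cover and El Gamal~\cite{CEG}. Under Decode-and-Forward (DF) it recovers the message and then transmits coherently with the source. Under Compress-and-Forward (CF) it passes on a description of its observation. With several relays the two can be combined, because descriptions may enable a relay to decode what it could not decode alone.

Behboodi and Piantanida~\cite{BP} developed this idea into ``Mixed Noisy Network Coding'' (MNNC), in which the DF relays both use descriptions and send their own. Their main result, \cite[Theorem~1]{BP}, is the rate of this scheme. Its proof analyzes three decoders: a two-block decoder at the DF relays, a decoder for the last compression indices, and a backward decoder at the destination. All three recover compression indices uniquely, and this leads to side constraints in the theorem. The purpose of this paper is to replace the three analyses by a single short one.

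\subsection{Related Work}

Ahlswede~\emph{et al.}~\cite{ACLY} and Avestimehr-Diggavi-Tse~\cite{ADT} analyzed random relay mappings through the set of nodes that can tell two messages apart. Lim~\emph{et al.}~\cite{NNC} obtained the ``Noisy Network Coding'' (NNC) bound by repeating one message over many blocks and decoding it without recovering the compression indices. Short-message schemes with the same rate appear in~\cite{YA,WX1,HK}.

The work closest to ours is that of Wu-Xie~\cite{WX2}. They use nested blocks with backward decoding, so that DF relays obtain the full NNC benefit from CF relays. Their DF relays send no descriptions, so their theorem does not contain MNNC. Lee-Chung~\cite{LC1,LC2} let a relay both partially decode and compress, as an application of a general coding theorem for unfolded networks.

Sampling by an exponential race is the discrete case of the Poisson functional representation of Li-El Gamal~\cite{LEG}. It was developed into a coding technique by Li-Anantharam~\cite{LA}, and applied to acyclic networks, with a prescribed decoding order, by Liu-Li~\cite{LL}.

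The shortest route to MNNC that we know from published arguments is to redo the analysis of~\cite{NNC} inside the nested blocks of~\cite{WX2}. That route requires compression codebooks, a covering lemma, joint typicality of descriptions chosen at different relays, conditioning on the chosen indices, and elimination of the compression rates. The proof below has none of these steps.

\subsection{Contribution and Outline}

Our contributions are the following.
\begin{enumerate}
\item We prove one rate formula that is shared by the destination and the DF relays (cf.\ Theorem~\ref{thm:main}, Section~\ref{sec:main}). The proof uses the weak law of large numbers, a one-line property of exponential variables and one first-moment bound.
\item We deduce the MNNC theorem, with its side constraints removed (cf.\ Corollary~\ref{cor:mnnc}, Section~\ref{sec:cor}). In one term we retain a conditioning on the cooperation variable $V$, which is derived in~\cite[Appendix~A]{BP} but is missing from the printed statement.
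\item We show that the statement is false without this conditioning, so no proof can avoid the correction (cf.\ Proposition~\ref{prop:ex}, Section~\ref{sec:ex}).
\end{enumerate}

We borrow the nested blocks from~\cite{WX2}, non-unique decoding from~\cite{NNC}, and the race from~\cite{LEG}. Our threshold test on the race plays the role of the shared bin index in~\cite{YAG}, and a random map of the whole past is the classical random tree code. The simplification comes from using the race and the tree code together.

\subsection*{Notations}
We write $\mc{N}=[1:N]$ and $X_{\mc{S}}=(X_j)_{j\in\mc{S}}$. An underlined letter is a sequence of length $n$, and $p(\cdot)$ or $p(\cdot|\cdot)$ applied to sequences is the $n$-fold product of the corresponding single-letter law. All alphabets, including auxiliary ones, are finite. Logarithms are binary. References to~\cite{BP} are to its arXiv text.

\section{Mixed Noisy Network Coding}

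In this section we define the network, state the general rate, and derive MNNC from it.

\subsection{Definition of the Cooperative Unicast Network}

The network is a memoryless channel $\mathbb{P}_{YY_{\mc{N}}|XX_{\mc{N}}}$. The source sends $X$, relay $j\in\mc{N}$ sends $X_j$ and hears $Y_j$, and the destination hears $Y$. We treat the destination as node $0$ and write $Y_0\triangleq Y$.

\begin{definition}[code and achievability]
A code of length $m$ maps a uniform message $W\in[1:M_m]$ to $X^m$, maps $Y_j^{t-1}$ to $X_{jt}$ for each relay $j$ and time $t$, and maps $Y^m$ to an estimate of $W$. A rate $R$ is achievable if there are codes with $\liminf_m\frac1m\log M_m\ge R$ and error probability tending to zero.
\end{definition}

Let $\mc{D}\subseteq\mc{N}$ be the set of DF relays, written $\mc{V}^c$ in~\cite{BP}. A distribution is \emph{admissible} if it has the form
\begin{equation}\label{eq:P}
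P_{QVX}\Big(\prod_{j\in\mc{N}}P_{X_j|VQ}\Big)\,\mathbb{P}_{YY_{\mc{N}}|XX_{\mc{N}}}\prod_{j\in\mc{N}}P_{\hat Y_j|VX_jY_jQ},
\end{equation}
where for $j\notin\mc{D}$ neither $P_{X_j|VQ}$ nor the test channel $P_{\hat Y_j|VX_jY_jQ}$ depends on $v$. This is the class used in~\cite{BP}.

The \emph{receivers} are the nodes $k\in\mc{D}\cup\{0\}$. Receiver $k$ selects a set $\mc{T}_k\subseteq\mc{N}-\{k\}$ of relays whose descriptions it will use. For $\mc{S}\subseteq\mc{T}_k$ we write $\mc{S}^c\triangleq\mc{T}_k-\mc{S}$.

\subsection{One Rate for All Receivers}\label{sec:main}

The scheme rests on three ideas.
\begin{enumerate}
\item Each message occupies a frame of many blocks. Within a frame every receiver faces the same task: it knows one of two messages and must find the other.
\item Descriptions are sampled exactly from the test channels, so each block is exactly i.i.d.\ under~\eqref{eq:P}. The winner of the race has an unusually small clock value, which a decoder can check.
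\item A relay's input depends on all its earlier descriptions in the frame. Once a decoder's guess is wrong about a relay it stays wrong, so the cut between wrong and right guesses changes at most $N$ times.
\end{enumerate}

The receivers differ only in their side information $A_k$ and their smallest cut $\mc{F}_k$:
\begin{align*}
A_0&\triangleq Q, & \mc{F}_0&\triangleq\mc{D}\cap\mc{T}_0,\\
A_k&\triangleq(Q,V,X_k), & \mc{F}_k&\triangleq\emptyset\qquad(k\in\mc{D}).
\end{align*}

\begin{theorem}\label{thm:main}
For every $\mc{D}$, every admissible distribution and all sets $\mc{T}_k$, each rate
\begin{equation}\label{eq:J}
R\le J\triangleq\min_{k\in\mc{D}\cup\{0\}}\ \min_{\mc{F}_k\subseteq\mc{S}\subseteq\mc{T}_k}J_k(\mc{S})
\end{equation}
is achievable, where
\begin{align*}
J_k(\mc{S})\triangleq{}&I(VXX_{\mc{S}};\hat Y_{\mc{S}^c}Y_k|X_{\mc{S}^c}A_k)\\
&-I(\hat Y_{\mc{S}};Y_{\mc{S}}|VXX_{\mc{T}_k}\hat Y_{\mc{S}^c}Y_kA_k).
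\end{align*}
\end{theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{remark}
For $\mc{D}=\emptyset$ and constant $V$, \eqref{eq:J} is the unicast NNC bound of~\cite{NNC}. That bound is proved here along with the rest and is not assumed.
\end{remark}

\subsection{The Rate of Behboodi and Piantanida}\label{sec:cor}

For $\mc{S}\subseteq\mc{T}$ and $\mc{S}^c=\mc{T}-\mc{S}$, the rate terms of~\cite{BP} are
\begin{align}
R_{\mc{T}}(\mc{S})\triangleq{}&I(XX_{\mc{S}};\hat Y_{\mc{S}^c}Y|X_{\mc{S}^c}Q)\nonumber\\
&-I(\hat Y_{\mc{S}};Y_{\mc{S}}|XX_{\mc{T}}\hat Y_{\mc{S}^c}YQ),\label{eq:RT}\\
R^{(k)}_{\mc{T}}(\mc{S})\triangleq{}&I(X;\hat Y_{\mc{T}}Y_k|X_{\mc{T}}A_k)+I(X_{\mc{S}};Y_k|X_{\mc{S}^c}A_k)\nonumber\\
&-I(\hat Y_{\mc{S}};Y_{\mc{S}}|X_{\mc{T}}\hat Y_{\mc{S}^c}Y_kA_k),\label{eq:Rk}
\end{align}
and the constraint terms are
\begin{align*}
Q_{\mc{T}}(\mc{S})\triangleq{}&I(X_{\mc{S}};\hat Y_{\mc{S}^c}Y|VXX_{\mc{S}^c}Q)\\
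&-I(\hat Y_{\mc{S}};Y_{\mc{S}}|VXX_{\mc{T}}\hat Y_{\mc{S}^c}YQ),\\
Q^{(k)}_{\mc{T}}(\mc{S})\triangleq{}&I(X_{\mc{S}};Y_k|X_{\mc{S}^c}A_k)\\
&-I(\hat Y_{\mc{S}};Y_{\mc{S}}|XX_{\mc{T}}\hat Y_{\mc{S}^c}Y_kA_k).
\end{align*}
Theorem~1 of~\cite{BP} asserts that
\begin{equation}\label{eq:BP}
\min\Big\{\min_{\mc{F}_0\subseteq\mc{S}\subseteq\mc{T}_0}R_{\mc{T}_0}(\mc{S}),\ \min_{k\in\mc{D}}\min_{\mc{S}\subseteq\mc{T}_k}R^{(k)}_{\mc{T}_k}(\mc{S})\Big\}
\end{equation}
is achievable for every choice of $\mc{D}$, \eqref{eq:P} and $(\mc{T}_k)$ that satisfies
\begin{equation}\label{eq:side}
Q_{\mc{T}_0}(\cdot)\ge0\quad\text{and}\quad Q^{(k)}_{\mc{T}_k}(\cdot)\ge0\quad(k\in\mc{D}).
\end{equation}
(The first minimum is printed over $\mc{D}\subseteq\mc{S}\subseteq\mc{T}_0$, which presupposes $\mc{D}\subseteq\mc{T}_0$. The range in~\eqref{eq:BP} is the one used in the proof there, and it includes that case.)

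The analysis of the destination in~\cite[Appendix~A]{BP} arrives at $J_0(\mc{S})$, and its next-to-last equality deletes $V$ from both terms. In the first term this is harmless. In the second it is not, since the descriptions of DF relays may depend on $V$. The corrected form of~\eqref{eq:RT} is
\begin{align}
\tilde R_{\mc{T}}(\mc{S})\triangleq{}&I(XX_{\mc{S}};\hat Y_{\mc{S}^c}Y|X_{\mc{S}^c}Q)\nonumber\\
&-I(\hat Y_{\mc{S}};Y_{\mc{S}}|VXX_{\mc{T}}\hat Y_{\mc{S}^c}YQ).\label{eq:RTV}
\end{align}

\begin{corollary}[MNNC]\label{cor:mnnc}
Fix $\mc{D}$, an admissible distribution and sets $\mc{T}_k$. Whether or not~\eqref{eq:side} holds:
\begin{enumerate}[(a)]
\item the rate~\eqref{eq:BP}, with $\tilde R_{\mc{T}_0}$ in place of $R_{\mc{T}_0}$, is achievable;
\item the rate~\eqref{eq:BP} itself is achievable if no test channel depends on $v$, or if $|\mc{D}|\le1$.
\end{enumerate}
\end{corollary}

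\begin{IEEEproof}
(a) Clearly $J_0(\mc{S})\ge\tilde R_{\mc{T}_0}(\mc{S})$. For $k\in\mc{D}$, put $\mc{T}=\mc{T}_k$ and $K=(X_{\mc{T}},\hat Y_{\mc{S}^c},Y_k,A_k)$. By~\eqref{eq:P}, $\hat Y_{\mc{S}}$ is independent of $X$ given $(Y_{\mc{S}},K)$, so
\[
I(\hat Y_{\mc{S}};Y_{\mc{S}}|K)=I(X;\hat Y_{\mc{S}}|K)+I(\hat Y_{\mc{S}};Y_{\mc{S}}|XK).
\]
Substituting this in~\eqref{eq:Rk} and using the chain rule gives
\begin{align*}
R^{(k)}_{\mc{T}}(\mc{S})={}&I(X;\hat Y_{\mc{S}^c}Y_k|X_{\mc{T}}A_k)+I(X_{\mc{S}};Y_k|X_{\mc{S}^c}A_k)\\
&-I(\hat Y_{\mc{S}};Y_{\mc{S}}|XK)\\
={}&J_k(\mc{S})-I(X_{\mc{S}};\hat Y_{\mc{S}^c}|X_{\mc{S}^c}Y_kA_k)\le J_k(\mc{S}).
\end{align*}
Theorem~\ref{thm:main} now applies.

(b) Put $K=(X,X_{\mc{T}_0},\hat Y_{\mc{S}^c},Y,Q)$. If no test channel depends on $v$, then $\hat Y_{\mc{S}}$ is independent of $V$ given $(Y_{\mc{S}},K)$. Hence
\[
I(\hat Y_{\mc{S}};Y_{\mc{S}}|VK)\le I(\hat Y_{\mc{S}};VY_{\mc{S}}|K)=I(\hat Y_{\mc{S}};Y_{\mc{S}}|K),
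\]
so $\tilde R_{\mc{T}_0}\ge R_{\mc{T}_0}$ and (a) applies. This covers $\mc{D}=\emptyset$. If $\mc{D}=\{k\}$, then $\hat Y_k$ enters~\eqref{eq:BP} only as part of $\hat Y_{\mc{S}}$ in the subtracted term of~\eqref{eq:RT}. Replacing it by a constant cannot lower~\eqref{eq:BP}, and returns us to the previous case.
\end{IEEEproof}

\section{A Two-Relay Network that Requires\\ the Correction}\label{sec:ex}

In this section we show that part (b) of Corollary~\ref{cor:mnnc} does not extend to all admissible distributions. Let $X,X_1,X_2$ be binary, let $Z$ be a uniform noise bit, and set
\begin{equation}\label{eq:net}
Y_1=(Z,\,X_2),\qquad Y_2=(X\oplus Z,\,X_1).
\end{equation}
Independently of everything else, the destination receives $Y=(X_1,X_2)$ with probability $2/3$, and an erasure symbol otherwise.

\begin{proposition}\label{prop:ex}
For this network there is a choice satisfying~\eqref{eq:side} for which~\eqref{eq:BP} equals $1$. The capacity is at most $4/5$.
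\end{proposition}

\begin{IEEEproof}
Take $\mc{D}=\mc{T}_0=\{1,2\}$, $\mc{T}_1=\{2\}$ and $\mc{T}_2=\{1\}$. Let $Q$ be constant, let $V,X,X_1,X_2$ be independent uniform bits, and put
\[
\hat Y_1=Z\oplus V,\qquad \hat Y_2=X\oplus Z\oplus V.
\]
Given $(X,X_1,X_2,Y)$, the bit $V$ makes the descriptions independent of $(Y_1,Y_2)$. Thus $R_{\mc{T}_0}(\mc{T}_0)=\frac43-0$. For $k=1,2$,
\begin{align*}
R^{(k)}_{\mc{T}_k}(\emptyset)&=1, & R^{(k)}_{\mc{T}_k}(\mc{T}_k)&=1+1-1,\\
Q^{(k)}_{\mc{T}_k}(\mc{T}_k)&=1-0, & Q_{\mc{T}_0}(\{k\})&=\tfrac23-0,
\end{align*}
and $Q_{\mc{T}_0}(\mc{T}_0)=\frac43-1$. The constraint terms vanish at $\mc{S}=\emptyset$. So~\eqref{eq:side} holds and~\eqref{eq:BP} equals $1$.

Now take any code of length $m$. Write $\Pi_t=(X_{1t},X_{2t})$, $\Pi=\Pi^m$, $O_1=Z^m$ and $O_2=X^m\oplus Z^m$. By~\eqref{eq:net}, $X_{jt}$ is a function of $(O_j,\Pi^{t-1})$. Therefore
\begin{align*}
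H(\Pi_t|\Pi^{t-1})&=H(X_{1t}|\Pi^{t-1})+H(X_{2t}|X_{1t}\Pi^{t-1})\\
&\ge H(X_{1t}|O_2\Pi^{t-1})+H(X_{2t}|O_1\Pi^{t-1})\\
&=H(\Pi_t|O_2\Pi^{t-1})+H(\Pi_t|O_1\Pi^{t-1}).
\end{align*}
Summing over $t$ gives $H(\Pi)\ge H(\Pi|O_1)+H(\Pi|O_2)$, a known inequality for interactive communication~\cite{CN}. Each $O_j$ by itself is independent of $W$, so
\[
H(\Pi|O_j)\ge I(W;\Pi|O_j)=I(W;\Pi O_j)\ge I(W;\Pi).
\]
It follows that $H(\Pi)\ge2I(W;\Pi)$, and hence
\begin{equation}\label{eq:noise}
H(\Pi|W)\ge I(W;\Pi)\ge I(W;Y^m).
\end{equation}

Let $\mc{K}$ be the set of unerased times, which is independent of $(W,\Pi)$. For every fixed set $\kappa$ of times, $H(\Pi_\kappa|W)\ge\sum_{t\in\kappa}H(\Pi_t|\Pi^{t-1}W)$. Averaging over $\mc{K}$ yields
\begin{align*}
I(W;Y^m)&=H(\Pi_{\mc{K}}|\mc{K})-H(\Pi_{\mc{K}}|W\mc{K})\\
&\le\tfrac43m-\tfrac23H(\Pi|W).
\end{align*}
With~\eqref{eq:noise} this gives $I(W;Y^m)\le\frac45m$, and Fano's inequality completes the proof.
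\end{IEEEproof}

\begin{remark}
Here $V$ acts as a one-time pad. It hides from~\eqref{eq:RT} the noise bit that the relays' descriptions carry to the destination. The corrected term~\eqref{eq:RTV} charges for this bit and equals $1/3$.
\end{remark}

\section{Summary and Concluding Remarks}

We proved the MNNC theorem, with one necessary correction, by a single decoding argument. The side constraints~\eqref{eq:side} are not needed, and each term of a DF relay gains $I(X_{\mc{S}};\hat Y_{\mc{S}^c}|X_{\mc{S}^c}Y_kA_k)$. We do not claim that this gain remains strict after optimizing the distribution.

The cost is in delay and storage. A DF relay decodes after a whole frame, whereas in~\cite{BP} it decodes after two blocks, and the tables are indexed by entire histories. Neither affects the achievable rate.

\appendix[Proof of Theorem~\ref{thm:main}]

We use two elementary facts.

\begin{lemma}[Exponential race]\label{lem:race}
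Let $p$ be a distribution on a finite set, and let the ``clocks'' $E(z)$ be independent exponential variables of mean one. If $z^\star$ minimizes $E(z)/p(z)$ over the support of $p$, then $z^\star$ has law $p$ and $E(z^\star)/p(z^\star)$ is exponential of mean one.
\end{lemma}
\begin{IEEEproof}
The ratios are independent exponentials of rates $p(z)$. So the probability that $z$ wins with a ratio above $t$ is $\int_t^\infty p(z)e^{-p(z)s}e^{-(1-p(z))s}\,ds=p(z)e^{-t}$.
\end{IEEEproof}

A tuple of sequences is \emph{typical} if every subtuple $\ul{z}$, corresponding to variables $Z$ of~\eqref{eq:P}, satisfies $|{-\frac1n}\log p(\ul{z})-H(Z)|\le\epsilon$. By the weak law of large numbers, an i.i.d.\ tuple is typical with probability tending to one. For subtuples $\ul{z},\ul{g}$ of a typical tuple, the definition gives
\begin{equation}\label{eq:typ}
2^{-n(H(Z|G)+2\epsilon)}\le p(\ul{z}|\ul{g})\le2^{-n(H(Z|G)-2\epsilon)}.
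\end{equation}
In particular, at most $2^{n(H(Z|G)+2\epsilon)}$ values of $\ul{z}$ are typical with a given $\ul{g}$.

Let $0<R<J$, and put
\[
h_j\triangleq H(\hat Y_j|VX_jY_jQ),\qquad c\triangleq\sum_{j\in\mc{N}}\log|\hat{\mc{Y}}_j|.
\]
Choose $\epsilon>0$ with $J'\triangleq J-(N+4)\epsilon>R$, and then an integer $L>N$ with
\begin{equation}\label{eq:L}
(L-N)J'-Nc>LR.
\end{equation}
We send $B$ messages $w_1,\dots,w_B\in[1:M]$, where $M=\lceil2^{nLR}\rceil$, in $B+1$ frames. A frame consists of $L$ blocks of length $n$. Frame $f$ carries the pair $(u,w)=(w_{f-1},w_f)$, with $w_0=w_{B+1}=1$.

The \emph{history} of relay $j$ in block $b$ of a frame is the list of its $b-1$ earlier descriptions in that frame, each an element of $\hat{\mc{Y}}_j^n$. If $j\in\mc{D}$, the list is preceded by $u$.

\subsection*{Code Generation:}
For each $b\in[1:L]$ draw an independent table. Its entries are independent apart from the conditioning shown.
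\begin{enumerate}[(i)]
\item Draw $\ul{q}_b\sim p(\ul{q})$. For all $u,w\in[1:M]$ draw $\ul{v}_b(u)\sim p(\ul{v}|\ul{q}_b)$ and $\ul{x}_b(u,w)\sim p(\ul{x}|\ul{v}_b(u),\ul{q}_b)$.
\item For each relay $j$ and each possible history $s$, draw $\ul{x}_{jb}(s)\sim p(\ul{x}_j|\ul{v}_b(u),\ul{q}_b)$. If $j\in\mc{D}$, then $u$ is the first entry of $s$. Otherwise this law does not involve $u$.
\item For each $j$, $s$ and $\ul{\hat y}\in\hat{\mc{Y}}_j^n$, draw an exponential clock $E_{jb}(s,\ul{\hat y})$ of mean one.
\end{enumerate}
All nodes know the tables and use them in every frame.

\subsection*{Encoding:}
In block $b$ the source sends $\ul{x}_b(u,w)$. Relay $j$, with history $s_{jb}$, sends $\ul{x}_{jb}=\ul{x}_{jb}(s_{jb})$ and receives $\ul{y}_{jb}$. It then appends to its history the description
\[
\ul{\hat y}_{jb}=\arg\min_{\ul{\hat y}}\ \frac{E_{jb}(s_{jb},\ul{\hat y})}{p(\ul{\hat y}\,|\,\ul{v}_b(u),\ul{x}_{jb},\ul{y}_{jb},\ul{q}_b)}.
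\]
A DF relay uses for $u$ the message it decoded in the previous frame ($u=1$ in the first frame). The other relays do not need $u$.

\subsection*{Decoding:}
At the end of a frame, each DF relay knows $u$ and looks for $w$. The destination processes the frames in the order $B+1,\dots,2$, so it knows $w$ and looks for $u$. In both cases receiver $k$ has its outputs $\ul{y}_{kb}$ and the sequences $\ul{a}_{kb}$ corresponding to $A_k$.

A \emph{candidate} consists of a pair $(u',w')$ that agrees with the known message, together with descriptions $\ul{\hat y}'_{jb}\in\hat{\mc{Y}}_j^n$ for $j\in\mc{T}_k$ and $b\in[1:L]$. It determines histories $s'_{jb}$ and codewords $\ul{v}'_b=\ul{v}_b(u')$, $\ul{x}'_b=\ul{x}_b(u',w')$ and $\ul{x}'_{jb}=\ul{x}_{jb}(s'_{jb})$. It \emph{passes} block $b$ if
\begin{align}
&\big(\ul{v}'_b,\ul{x}'_b,(\ul{x}'_{jb},\ul{\hat y}'_{jb})_{j\in\mc{T}_k},\ul{y}_{kb},\ul{a}_{kb}\big)\ \text{is typical},\label{eq:T1}\\
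&E_{jb}(s'_{jb},\ul{\hat y}'_{jb})\le2^{-n(h_j-\epsilon)}\quad\text{for all }j\in\mc{T}_k.\label{eq:T2}
\end{align}
If exactly one pair $(u',w')$ belongs to a candidate that passes all $L$ blocks, the receiver adopts that pair. Otherwise it guesses arbitrarily.

\subsection*{Error Analysis:}
Suppose that in each frame a genie gives the true $u$ to the DF relays and the true $w$ to the destination. If no receiver errs with the genie, then none errs without it. By a union bound it is enough to consider one frame with the genie, one pair $(u,w)$ and one receiver $k$. Probabilities include the choice of tables, and $n\to\infty$ with $B,L,\epsilon$ fixed.

\emph{1) The true candidate passes.} The histories in block $b$ are determined by the earlier blocks, and table $b$ is independent of those blocks. So the codewords used in block $b$, and hence the channel outputs, are i.i.d.\ as in~\eqref{eq:P} and are independent of the clocks of table $b$. Different relays use independent clocks. By Lemma~\ref{lem:race}, the whole block, descriptions included, is therefore exactly i.i.d.\ under~\eqref{eq:P}. Thus~\eqref{eq:T1} holds with probability tending to one.

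By the same lemma, the clock of $\ul{\hat y}_{jb}$ equals $p(\ul{\hat y}_{jb}|\ul{v}_b(u),\ul{x}_{jb},\ul{y}_{jb},\ul{q}_b)$ times an exponential variable of mean one. Its logarithm divided by $n$ tends to $-h_j$ in probability, so~\eqref{eq:T2} also holds with probability tending to one.

\emph{2) No wrong candidate passes.} Fix one of the $M-1$ wrong pairs $(u',w')$. The \emph{cuts} of a candidate with this pair are
\[
\mc{S}_b\triangleq\{j\in\mc{T}_k:\ s'_{jb}\ne s_{jb}\},\qquad b\in[1:L+1].
\]
A relay has $u'=u$ and the destination has $u'\ne u$, so $\mc{S}_1=\mc{F}_k$ in both cases. Histories that differ continue to differ, so
\[
\mc{F}_k=\mc{S}_1\subseteq\mc{S}_2\subseteq\dots\subseteq\mc{S}_{L+1}\subseteq\mc{T}_k.
\]
There are at most $(L+1)^N$ such chains. Fix one. Let $C_b$ be the number of choices of the descriptions for blocks $1,\dots,b$ that pass these blocks and have cuts $\mc{S}_1,\dots,\mc{S}_{b+1}$. Then $C_0=1$, and always
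\begin{equation}\label{eq:crude}
C_b\le2^{nc}C_{b-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:step}
\esp C_b\le2^{-nJ'}\,\esp C_{b-1}\qquad\text{if }\mc{S}_{b+1}=\mc{S}_b.
\end{equation}

Write $\mc{S}=\mc{S}_b$, and put
\[
U\triangleq(V,X,X_{\mc{S}}),\qquad G\triangleq(X_{\mc{S}^c},\hat Y_{\mc{S}^c},Y_k,A_k).
\]
Condition on the tables and signals of the first $b-1$ blocks, and fix a choice counted by $C_{b-1}$. Condition also on $\ul{q}_b$ and on the true codewords, outputs and descriptions of block $b$.

For $j\in\mc{S}^c$ the candidate's history is correct both before and after block $b$. Its codeword and description in this block are thus the true ones. So the $G$-part $\ul{g}$ of the tuple in~\eqref{eq:T1} is fixed, and an extension is specified by $\ul{\hat y}'_{\mc{S}}$ alone.

The remaining entries read by the candidate played no part in the true transmission. They are $\ul{x}_b(u',w')$, the codewords and clocks with histories $s'_{jb}\ne s_{jb}$ for $j\in\mc{S}$, and, if $k=0$, the sequence $\ul{v}_b(u')$. (If $k\in\mc{D}$, then $\ul{v}'_b$ is part of $\ul{a}_{kb}$.) By the code generation, the $U$-part of the tuple therefore has conditional law $p(\,\cdot\,|\ul{a}_{kb})$, and the clocks for $j\in\mc{S}$ are independent of it and of each other.

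At most $2^{n(H(U\hat Y_{\mc{S}}|G)+2\epsilon)}$ values of the $(U,\hat Y_{\mc{S}})$-part are typical with $\ul{g}$. For each of them, the $U$-part occurs with probability at most $2^{-n(H(U|A_k)-2\epsilon)}$, by~\eqref{eq:typ}. The clock of each $j\in\mc{S}$ satisfies~\eqref{eq:T2} with probability at most $2^{-n(h_j-\epsilon)}$, since $1-e^{-t}\le t$. The expected number of passing extensions is thus at most $2^{-n(\Delta-(N+4)\epsilon)}$, where
\begin{align*}
\Delta&\triangleq H(U|A_k)+\sum_{j\in\mc{S}}h_j-H(U\hat Y_{\mc{S}}|G)\\
&\ge H(U|X_{\mc{S}^c}A_k)-H(U|G)\\
&\qquad+H(\hat Y_{\mc{S}}|Y_{\mc{S}}UG)-H(\hat Y_{\mc{S}}|UG)\\
&=J_k(\mc{S})\ \ge\ J.
\end{align*}
The first inequality uses only the chain rule and the fact that conditioning reduces entropy. Summing over the choices counted by $C_{b-1}$ proves~\eqref{eq:step}.

A chain grows in at most $N$ blocks. Apply~\eqref{eq:crude} in those blocks and~\eqref{eq:step} in the others, and then sum over chains and wrong pairs. The probability that some wrong pair has a passing candidate is at most
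\[
2^{nLR}\,(L+1)^N\,2^{nNc-n(L-N)J'},
\]
which tends to zero by~\eqref{eq:L}.

\emph{3) Conclusion.} The error probability averaged over the tables tends to zero, so some sequence of fixed tables does as well. Other code lengths are handled by leaving fewer than $(B+1)L$ channel uses idle. Hence $RB/(B+1)$ is achievable. Letting $B\to\infty$ and $R\uparrow J$ along a diagonal sequence of codes proves the theorem.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{CEG} T.~M. Cover and A.~El~Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~5, pp.~572--584, 1979.
\bibitem{BP} A.~Behboodi and P.~Piantanida, ``Mixed noisy network coding and cooperative unicasting in wireless networks,'' arXiv:1307.0991.
\bibitem{ACLY} R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp.~1204--1216, 2000.
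\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, pp.~1872--1905, 2011.
\bibitem{NNC} S.~H. Lim, Y.-H. Kim, A.~El~Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, pp.~3132--3152, 2011.
\bibitem{YA} M.~H. Yassaee and M.~R. Aref, ``Slepian-Wolf coding over cooperative relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, pp.~3462--3482, 2011.
\bibitem{WX1} X.~Wu and L.-L. Xie, ``On the optimal compressions in the compress-and-forward relay schemes,'' arXiv:1009.5959.
\bibitem{HK} J.~Hou and G.~Kramer, ``Short message noisy network coding with a decode-forward option,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~1, pp.~89--107, 2016.
\bibitem{WX2} X.~Wu and L.-L. Xie, ``A unified relay framework with both D-F and C-F relay nodes,'' arXiv:1209.4889.
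\bibitem{LC1} S.-H. Lee and S.-Y. Chung, ``A unified approach for network information theory,'' arXiv:1401.6023.
\bibitem{LC2} S.-H. Lee and S.-Y. Chung, ``Noisy network coding with partial DF,'' arXiv:1505.05435.
\bibitem{LEG} C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, pp.~6967--6978, 2018.
\bibitem{LA} C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~5, pp.~2624--2651, 2021.
\bibitem{LL} Y.~Liu and C.~T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021.
\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, pp.~6760--6786, 2014.
\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiterminal channel models,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, pp.~2437--2452, 2008.
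\end{thebibliography}
\end{document}
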